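\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Reputational Bargaining with Two-Sided Ultimatum Opportunities and Arbitrary Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the bargaining game of Ekmekci and Zhang when both players can issue an ultimatum and the opportunities of justified players arrive at arbitrarily distributed dates. An equilibrium always exists, and we characterize all equilibrium play. Unless the two distributions share a large atom, payoffs are unique for almost every prior if and only if one arrival date has an infinite exponential moment at that player's concession rate. The condition on atoms cannot be dropped. With a rich set of demands and vanishing probabilities of being justified, equilibrium payoffs converge to an explicit triangle determined by the discount rates and the tail rates of the two distributions. The triangle is a single efficient point exactly when one tail rate is zero or neither player's tail rate exceeds that player's discount rate.

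\medskip\noindent\textbf{Keywords}: reputational bargaining, ultimatum, nonstationary arrival
\end{abstract}

\section{Introduction}

In many disputes either party can threaten to go to court, and a party with a sound claim does so once its evidence is ready. Evidence rarely arrives at a constant rate. An audit takes a minimum amount of time, filings are accepted on fixed dates, and a witness may never be found. A party without a sound claim can bluff, but a bluff is believable only at dates when real evidence could have arrived.

Ekmekci and Zhang (2021, 2025; EZ henceforth) add such ultimatums to the war of attrition of Abreu and Gul (2000; AG henceforth).\footnote{All comparisons and statement numbers refer to the 2021 text. Of the 2025 journal version we have consulted only the abstract.} In their model a justified player's opportunity arrives at a constant Poisson rate. Their main theorem shows that equilibrium play exists and is unique when one player has such opportunities. They extend it to two players when one arrival rate is low, and they describe multiple equilibria when both rates are high. With many demand types, they find the limit payoffs for the one-sided game only.

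We first remove every restriction on arrivals. The two distributions may have atoms, gaps, singular parts, bounded support, or mass at infinity. An equilibrium exists, and equilibrium play is exactly the play generated by one system of conditions (Theorem \ref{t1}). Besides the gradual concession found by AG and EZ, one new pattern appears. Concessions can stop early, and the last unjustified players on both sides then bluff on the same date. This requires a \emph{common deadline}, a date at which both distributions have a large atom.

We then determine when payoffs are unique (Theorem \ref{t2}). Let $\tau_i$ be player $i$'s arrival date and $\lambda_i$ the AG concession rate. Without a common deadline, payoffs are unique for almost every prior if and only if $\mathbb E e^{\lambda_i\tau_i}=\infty$ for some $i$. Mild regularity gives unique play for every prior, which includes the uniqueness results of EZ for single demands (Proposition \ref{p1}). Two examples show that both the exceptional priors and the condition on deadlines are needed.

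Finally, we let players choose their demands and find the whole set of limit payoffs of the two-sided game (Theorem \ref{t3}). If neither player's tail rate exceeds that player's discount rate, the AG division is the only limit, although some pairs of demands may lead to a continuum of equilibria. If both tail rates are positive and one exceeds the corresponding discount rate, the limit payoffs fill a triangle.

Section \ref{model} sets up the game and Section \ref{char} solves it. Section \ref{impl} gives the applications and examples. Section \ref{multi} treats multiple demands. Section \ref{lit} reviews earlier work, and Section \ref{concl} concludes. Proofs are in Appendix \ref{proofs}.

\section{Model}\label{model}

Players 1 (``he'') and 2 (``she'') divide a unit surplus in continuous time. We write $j$ for the opponent of $i$. Player $i$ demands $a_i\in(0,1)$, discounts at rate $r_i>0$, and is \emph{justified} with probability $z_i\in(0,1)$. The demands conflict: $D:=a_1+a_2-1>0$. If $i$ concedes, $i$ receives $1-a_j$ and $j$ receives $a_j$. Perpetual disagreement gives zero.

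\paragraph{Challenges.}
A justified player $i$ never concedes, and challenges at a random date $\tau_i\in(0,\infty]$ with an arbitrary law $H_i$. Types and dates are independent. Let $J_i(t):=\Pr(\tau_i>t)$. Integrals against $H_i$ run over finite dates. An unjustified player may concede or challenge at any date, or never act. A challenge by $i$ costs $c_iD$.

\paragraph{Responses and the court.}
A challenged player $j$ either yields, which amounts to conceding, or pays $k_jD$ to see the challenge. Justified players always see. In court a justified player obtains their demand against an unjustified one. Between unjustified players, the challenger $i$ obtains $a_i$ with probability $w_i$ and $1-a_j$ otherwise.

\paragraph{Ties.}
Simultaneous concessions split the difference, and a concession takes precedence over a simultaneous challenge. If both players challenge at once, a fair coin selects the challenger, who alone pays the challenge cost.

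\paragraph{Assumptions.}
Following EZ, let $0\le w_i<c_i<1$ and $0<k_j<1-w_i$. Define
\[
\lambda_i:=\frac{r_j(1-a_i)}{D},\quad \nu_i^*:=1-\frac{k_j}{1-w_i},\quad \beta_i:=\frac{1-\nu_i^*}{\nu_i^*},\quad \kappa_i:=\frac{c_j}{1-c_j},\quad o_i:=\frac{1-z_i}{z_i}.
\]

\begin{remark}
EZ study $J_i(t)=e^{-\gamma_it}$. Their one-sided game corresponds to $\tau_2=\infty$. Player 2 then never challenges in equilibrium, and our proofs are unchanged if that option is deleted.
\end{remark}

We measure probabilities concerning $i$ in units of $z_i$, so the justified type has mass $1$ and the unjustified type has mass $o_i$. A strategy of the unjustified type consists of measures $f_i$ and $g_i$ on $[0,\infty)$, of total mass at most $o_i$, and a measurable function $q_i$. The measures give the dates of concession and challenge, and $q_i(t)\in[0,1]$ is the probability of yielding at $t$. Put
\[
y_i(t):=o_i-f_i[0,t]-g_i[0,t],\qquad S_i:=y_i+J_i,
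\]
so that $i$'s reputation is $J_i/S_i$. To account for ties, put
\[
\tilde y_i(t):=y_i(t)+\tfrac12g_i\{t\},\qquad \tilde J_i(t):=J_i(t)+\tfrac12H_i\{t\},\qquad \tilde S_i:=\tilde y_i+\tilde J_i.
\]

Relative to yielding, seeing gains $(1-w_j-k_i)D$ against a bluff and loses $k_iD$ against a justified challenge. Player $i$'s gain from seeing challenges is thus the signed measure $\rho_i$ below. The function $b_i$ is the gain from challenging rather than conceding when $j$ yields with probability $q$:
\begin{align*}
\rho_i&:=(1-w_j-k_i)(1-q_i)(g_j-\beta_jH_j),\\
b_i(t,q)&:=[w_i+(1-w_i)q-c_i]\,\tilde y_j(t)-c_i\tilde J_j(t).
\end{align*}
We write payoffs as $1-a_j+z_jD\times(\text{normalized payoff})$. Let
\[
W_i(t):=\int_{[0,t]}e^{-r_is}\big[f_j(ds)+\rho_i(ds)-\lambda_jS_j(s)\,ds\big],\qquad W_i(0^-):=0.
\]
The last term is the cost of delaying the payment $1-a_j$, since $r_i(1-a_j)=\lambda_jD$. Never acting has normalized payoff $W_i(\infty)$. Conceding and challenging at $t$ have normalized payoffs
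\begin{align*}
U_i(t)&=W_i(t^-)+\tfrac12e^{-r_it}f_j\{t\},\\
V_i(t)&=W_i(t)+e^{-r_it}\big[b_i(t,q_j(t))-\tfrac12\rho_i\{t\}\big].
\end{align*}
As in EZ, equilibrium means Bayesian Nash equilibrium, and payoffs are those of the unjustified types. \emph{Play} is the distribution, for each pair of types, of the date at which the game ends and the actions taken then.

\section{Equilibrium characterization}\label{char}

\subsection{Existence and structure}

Take a date $T\in[0,\infty]$ at which concessions stop, initial concessions $\varphi_i\ge0$, initial rents $\psi_i\ge0$, and measurable bluffing intensities $\theta_i:[0,\infty)\to[0,1]$. They generate
\begin{equation}\label{fg}
f_i\{0\}=\varphi_i,\qquad f_i(dt)=\lambda_iS_i(t)1_{\{t<T\}}\,dt\ \text{ on }(0,\infty),\qquad g_i=\beta_i\theta_iH_i .
\end{equation}
This is a linear equation for $y_i$. With $Y_i(t):=e^{\lambda_i(t\wedge T)}y_i(t)$, its solution is
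\begin{equation}\label{Y}
Y_i(t)=o_i-\varphi_i-\int_0^{t\wedge T}\lambda_ie^{\lambda_is}J_i(s)\,ds-\beta_i\int_{(0,t]}e^{\lambda_i(s\wedge T)}\theta_i(s)\,H_i(ds).
\end{equation}
Define
\[
R_i(t):=\psi_i+\int_{t\wedge T}^t\lambda_je^{-r_is}S_j(s)\,ds,\qquad \Gamma_i(t):=e^{-r_it}b_i(t,1)-R_i(t).
\]
Here $R_i(t)$ is the gain that a challenge at $t$ must deliver to be optimal. We call $(T,\varphi,\psi,\theta)$ a \emph{path} if, for both $i$,
\begin{itemize}
\item[(P1)] $\varphi_1\varphi_2=0$ and $\varphi_i\psi_i=0$, and $\psi_i=0$ if $T>0$;
\item[(P2)] $y_i\ge0$ and $y_i(\infty)=0$;
\item[(P3)] $H_i$-almost everywhere, $\theta_i=1$ where $\Gamma_i>0$ and $\theta_i=0$ where $\Gamma_i<0$.
\end{itemize}
If $T=\infty$, the second part of (P2) follows from the first by \eqref{Y}. The responses that go with a path are
\begin{equation}\label{q}
q_j(t):=\max\{q\in[0,1]:e^{-r_it}b_i(t,q)\le R_i(t)\}.
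\end{equation}

A path is \emph{gradual} if $T>0$ and $y_1(T)=y_2(T)=0$. It is a \emph{showdown} if there is a finite $t^*>T$ with $g_i\{t^*\}>0$, $y_i(t^*)=0$ and $R_i(t^*)>0$ for both $i$. A finite date $t$ is a \emph{common deadline} if
\[
\beta_iH_i\{t\}>2\kappa_i\tilde J_i(t)\qquad\text{for both }i.
\]
In particular, there is no common deadline if $H_1$ and $H_2$ share no finite atom.

\begin{theorem}\label{t1}
Consider a bargaining game with single demand types and arbitrary $H_1$ and $H_2$.
\begin{enumerate}
\item A path exists.
\item For every path, \eqref{fg} and \eqref{q} define an equilibrium. Its payoffs are
\begin{equation}\label{u}
u_i=1-a_j+z_jD(\varphi_j+\psi_i).
\end{equation}
\item Every equilibrium has the play of a gradual path or of a showdown. The date $t^*$ of a showdown is a common deadline.
\end{enumerate}
\end{theorem}

The starting point is a bound on bluffing. If $g_i$ exceeded $\beta_iH_i$, the opponent would see every challenge, and bluffing would be unprofitable. So nobody gains from being challenged, and while concessions last they occur at the AG rates.

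On a gradual path, $i$ bluffs up to the bound when $j$'s reputation is below $1-c_i$ and does not bluff when it is above. With nonstationary arrivals a reputation can cross this level many times. A showdown arises when waiting for a bluff is strictly better than conceding. A player in this position stops conceding, so the opponent will stay only for a profitable bluff of their own. Neither can be the last to bluff, since a bluff against a surely justified opponent fails. Both must therefore finish on the same date.

\subsection{Reputation coevolution and uniqueness}

Define
\[
M_i(t):=\mathbb E\,e^{\lambda_i(\tau_i\wedge t)}=1+\int_0^t\lambda_ie^{\lambda_is}J_i(s)\,ds,\qquad M_i:=M_i(\infty)\in(1,\infty].
\]
Letting $t\to\infty$ in \eqref{Y} shows that every path satisfies
\begin{equation}\label{bounds}
M_i(T)\le 1+y_i(0)-Y_i(\infty)\le M_i(T)/\nu_i^*,
\end{equation}
where $Y_i(\infty)\ge0$, with equality if $T<\infty$.

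The next lemma takes the place of the explicit coevolution curve of the Poisson model. It implies that the reputations just after date zero, across all gradual paths with finite $T$, are totally ordered.

\begin{lemma}\label{mono}
Take two gradual paths, possibly for different priors, and mark the second with primes. Suppose $T\le T'<\infty$. Let $\delta_i:=Y_i-Y_i'$ and $\tilde\delta_i(t):=\frac12[\delta_i(t^-)+\delta_i(t)]$. Then
\begin{equation}\label{prod}
\delta_1(0)\delta_2(0)=Y_1'(T)Y_2'(T)+\sum_{i=1}^2\beta_i\int_{(0,T]}e^{\lambda_it}(\theta_i-\theta_i')\,\tilde\delta_j\,dH_i,
\end{equation}
and the first term and both integrands on the right are nonnegative.
\end{lemma}

\begin{theorem}\label{t2}
Fix all parameters other than the priors, and suppose there is no common deadline. There are countable sets $N_1,N_2\subset(0,1)$ such that the following hold.
\begin{enumerate}
\item If $z_iM_i>1$ for some $i$, then $T<\infty$ on every path. If also $z_1\notin N_1$ and $z_2\notin N_2$, all equilibria have the same initial concessions and payoffs.
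\item If $z_iM_i<\nu_i^*$ for both $i$, there is a continuum of equilibria with $T=\infty$ and distinct payoffs.
\end{enumerate}
Hence payoffs are unique for almost every prior if and only if $\max\{M_1,M_2\}=\infty$.
\end{theorem}

For Poisson arrivals, $1/M_i=(1-\lambda_i/\gamma_i)^+$. The criterion then reduces to the condition of EZ that $\gamma_i\le\lambda_i$ for some $i$. In general it depends only on the tails. For instance, it holds whenever one player's evidence may never arrive, however fast it usually does.

\section{Implications}\label{impl}

\subsection{Unique play for every prior}

\begin{proposition}\label{p1}
Suppose $\max\{M_1,M_2\}=\infty$ and $J_1,J_2$ are continuous and positive. Equilibrium play is unique for every prior in each of the following cases.
\begin{enumerate}
\item Opportunities are one-sided: $\tau_2=\infty$.
\item Both hazard rates are constant.
\item Each $J_i$ is absolutely continuous, and its hazard rate $h_i$ satisfies $h_i(t)(\kappa_i-\beta_i\theta)\ne\lambda_i(1+\kappa_i)$ for almost every $t$ and both $\theta\in\{0,1\}$.
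\end{enumerate}
\end{proposition}

Case 1 extends the uniqueness in Theorem 1 of EZ to every continuous arrival law with unbounded support. Case 2 is the uniqueness in their Theorem 3. Case 3 allows any time-varying hazard rates that avoid at most two values each.

\subsection{The qualifications in Theorem \ref{t2} are needed}

\begin{example}[Exceptional priors]
Let $\tau_2=\infty$, and let $\tau_1$ equal $1$ or $\infty$ with equal probability. Take $z_2=(1-c_1)e^{-\lambda_2}$, $\varphi_2=0$ and $T=\lambda_2^{-1}\log(1/z_2)$. Then $y_2(1)=\kappa_2$, so $\Gamma_1(1)=0$. For small $z_1$, each $\theta_1(1)\in[0,1]$ gives a gradual path, with $\varphi_1$ determined by $Y_1(T)=0$. These paths give player 2 different payoffs. Thus uniqueness can fail for non-Poisson arrivals even in the one-sided game.
\end{example}

\begin{example}[Common deadlines]\label{ex2}
Let $a_i=2/3$, $r_i=1$, $c_i=1/2$, $w_i=0$ and $k_i=10/11$. Then $\lambda_i=\kappa_i=1$ and $\beta_i=10$. On the dates $t_1=1$, $t_2=1+\log1.01$ and $\infty$, let $H_1$ have masses $(0.9,0.08,0.02)$ and $H_2$ have masses $(0.9,0.04,0.06)$. Then $M_1=M_2=\infty$.

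For $\varepsilon\in[0.033,0.038]$ set $T=1-\log(1+\varepsilon)$ and
\[
S_1(T)=\frac{1.55}{1-2\varepsilon},\qquad S_2(T)=\frac{0.11}{2.02\,\varepsilon}.
\]
Write $A=y_1(T)\in(0.65,0.68)$ and $B=y_2(T)\in(0.43,0.66)$. At $t_1$, player 2 bluffs with mass $B-0.4$ and player 1 does not bluff. At $t_2$, both bluff with all remaining mass. So $\theta_1(t_1)=0$, $\theta_2(t_2)=1$, and the other two intensities are interior. Condition (P3) holds because
\begin{align*}
2e^{t_1}\Gamma_1(t_1)&=\tfrac12(B+0.4)-0.55-2\varepsilon(1+B)<0,\\
2e^{t_1}\Gamma_2(t_1)&=A-0.55-2\varepsilon(1+A)=0,\\
2e^{t_2}\Gamma_1(t_2)&=0.2-0.08-2.02\,\varepsilon(1+B)-0.01=0,\\
2e^{t_2}\Gamma_2(t_2)&=\tfrac12A-0.06-2.02\,\varepsilon(1+A)-0.02(A+0.1)>0 .
\end{align*}
The masses just after date zero are $S_i(0;\varepsilon)=e^TS_i(T)$. Player 1's is strictly increasing in $\varepsilon$, and player 2's is strictly decreasing.

Given $\varepsilon<\varepsilon'$, take the priors $z_1=1/S_1(0;\varepsilon')$ and $z_2=1/S_2(0;\varepsilon)$. The construction for $\varepsilon$ is then a path with $\varphi_1>0$, and the one for $\varepsilon'$ is a path with $\varphi_2>0$. Payoffs are therefore not unique on an open set of priors.
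\end{example}

\section{Two-sided ultimatum and multiple demand types}\label{multi}

We use the demand stage of EZ. A justified player $i$'s demand is drawn from a distribution $\pi_i$ with full support on $A^K=\{2/K,\dots,(K-1)/K\}$. Player 1 announces a demand in $A^K$. Player 2 accepts it or announces an incompatible demand in $A^K$, after which the game of Section \ref{model} is played. A justified player 2 accepts exactly when her demand is compatible. The laws $H_i$ and the parameters $c_i,k_i,w_i$ do not depend on the demands.

We assume that the \emph{tail rates}
\[
\gamma_i:=\lim_{t\to\infty}-\frac1t\log J_i(t)\in[0,\infty]
\]
exist. For Poisson arrivals they are the arrival rates. Define
\[
a^*=\frac{r_2}{r_1+r_2},\quad a^\circ=\frac{r_2}{r_2+\gamma_1},\quad \hat a=\frac{r_2(r_1+\gamma_2)}{r_2(r_1+\gamma_2)+r_1\gamma_1},\quad \hat x=\frac{\gamma_2}{r_1+\gamma_2}.
\]
When $\gamma_1<r_1+\gamma_2$, let $x^\circ=\gamma_2a^\circ/(r_1+\gamma_2-\gamma_1)$. For finite rates set
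\[
\underline u=\begin{cases}a^\circ&\text{if }\gamma_1\ge r_1,\\ \max\{a^*,x^\circ\}&\text{if }\gamma_1<r_1,\end{cases}
\qquad\quad \overline u=\max\big\{\min\{a^*,\hat a\},\,\hat x\big\}.
\]
If some rate is infinite, set $\underline u=a^\circ$ and $\overline u=\hat x$, where $a^\circ=0$ if $\gamma_1=\infty$ and $\hat x=1$ if $\gamma_2=\infty$.

\begin{theorem}\label{t3}
Let $z_1^n,z_2^n\to0$ with $z_1^n/z_2^n$ bounded away from zero and infinity. Let $\mathcal E^{K,n}$ be the set of equilibrium payoff pairs with demand set $A^K$ and priors $z^n$. Then $\mathcal E^{K,n}$ is nonempty and, in Hausdorff distance $d$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}d(\mathcal E^{K,n},\Delta)=0,\qquad
\Delta:=\{v:\ v_1\ge\underline u,\ v_2\ge1-\overline u,\ v_1+v_2\le1\}.
\]
The set $\Delta$ is a single point if and only if $\min\{\gamma_1,\gamma_2\}=0$ or $\gamma_i\le r_i$ for both $i$. That point is efficient, and player 1's share is
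\[
\frac{\max\{r_2,\gamma_2\}}{\max\{r_1,\gamma_1\}+\max\{r_2,\gamma_2\}},
\]
read as $1$ if $\gamma_2=\infty$.
\end{theorem}

By \eqref{bounds}, the relevant speed of $i$'s reputation building is $(\lambda_i-\gamma_i)^+$. If the speeds differ, the slower player concedes at once in the limit. If $\lambda_i<\gamma_i$ for both players, the initial concession is unrestricted, and it can be used to reward or punish a demand. The sides of the triangle record what each player can secure despite these punishments.

One-sided Poisson arrivals give the limit values in Proposition 5 of EZ. For the two-sided game, EZ remark that multiplicity persists in this limit. Theorem \ref{t3} shows exactly when it does and how large it is. If $r_1=r_2=r$ and $\gamma_1=\gamma_2=\gamma>r$, each player is sure of only $r/(r+\gamma)$, and a fraction $(\gamma-r)/(\gamma+r)$ of the surplus can be lost.

The order of announcements also matters. Let $r_1=r_2=1$, and let the tail rates be $4$ and $1/2$. The lowest limit payoff of the player with rate $1/2$ is $2/3$ when that player moves second and $16/27$ when that player moves first.

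\section{Relation to literature}\label{lit}

The model is that of EZ. So are the thresholds $\nu_i^*$ and $1-c_i$, the observation that a challenged player earns the concession payoff, and the equilibria with infinite delay under fast Poisson arrivals. Their Remark 1 says, without a formal statement, that the Poisson form is inessential, and their conclusion lists nonstationary arrivals as an open direction. Our results show how far the remark holds. The concession rates and the race between reputations come from AG; see also Kambe (1999). Representing equilibrium by a curve of reputation pairs goes back to Kreps and Wilson (1982).

Fanning (2016) studies reputational bargaining before an exogenous random deadline that ends the game for everyone. Our arrival dates concern only justified types and can be imitated. Atakan and Ekmekci (2014) obtain inefficiency in the limit from endogenous outside options. Kuvalekar and Sanktjohanser (2026) study interdependent reputations when one player bargains with two others.

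Our existence proof adapts the price-adjusting player of Arrow and Debreu (1954). Identity \eqref{prod} uses a familiar device, pairing the differences of two solutions, as in the uniqueness proof of Lasry and Lions (2007).

\section{Conclusion}\label{concl}

We have characterized equilibrium play with two-sided ultimatum for all arrival laws. Without a common deadline, an exponential moment decides whether payoffs are generically unique. With rich demands, the discount rates and tail rates determine all limit payoffs.

Two cases are covered by Theorem \ref{t1} but lack a closed-form test for uniqueness. One is that of priors between the two bounds of Theorem \ref{t2}. The other is that of games with common deadlines, where Example \ref{ex2} shows that the moments alone cannot provide such a test.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abreu, D. and F. Gul (2000): ``Bargaining and Reputation,'' \emph{Econometrica}, 68, 85--117.

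Arrow, K. J. and G. Debreu (1954): ``Existence of an Equilibrium for a Competitive Economy,'' \emph{Econometrica}, 22, 265--290.

Atakan, A. E. and M. Ekmekci (2014): ``Bargaining and Reputation in Search Markets,'' \emph{Review of Economic Studies}, 81, 1--29.

Ekmekci, M. and H. Zhang (2021): ``Reputational Bargaining with Ultimatum Opportunities,'' arXiv:2105.01581.

Ekmekci, M. and H. Zhang (2025): ``Reputational Bargaining with External Resolution Opportunities,'' \emph{Review of Economic Studies}, 92, 2472--2501.

Fan, K. (1952): ``Fixed-Point and Minimax Theorems in Locally Convex Topological Linear Spaces,'' \emph{Proceedings of the National Academy of Sciences}, 38, 121--126.

Fanning, J. (2016): ``Reputational Bargaining and Deadlines,'' \emph{Econometrica}, 84, 1131--1179.

Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.

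Kambe, S. (1999): ``Bargaining with Imperfect Commitment,'' \emph{Games and Economic Behavior}, 28, 217--237.

Kreps, D. M. and R. Wilson (1982): ``Reputation and Imperfect Information,'' \emph{Journal of Economic Theory}, 27, 253--279.

Kuvalekar, A. and A. Sanktjohanser (2026): ``Reputational Spillovers,'' arXiv:2604.08616.

Lasry, J.-M. and P.-L. Lions (2007): ``Mean Field Games,'' \emph{Japanese Journal of Mathematics}, 2, 229--260.
\par}

\appendix
\section{Omitted proofs}\label{proofs}

We use the fixed point theorem of Fan (1952) and Glicksberg (1952). It states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

\subsection{Proof of Theorem \ref{t1}}

For later use, the proofs of parts 1 and 2 allow $o_i=0$.

\begin{proof}[Proof of part 1]
Fix $C>\max\{o_1,o_2\}$ and let $\Pi=\{p\in[-1,2]^2:p_1+p_2\le3\}$. For $p\in\Pi$ set
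\[
T=\frac{(p_1\wedge p_2)^+}{3-p_1-p_2}\in[0,\infty],\qquad \varphi_i=C(p_i-p_j^+)^+,\qquad \psi_i=C(-p_i)^+ .
\]
These satisfy (P1). They are continuous in $p$, because $p_1\wedge p_2\ge1$ where the denominator vanishes.

Let $\Theta_i=\{\theta_i\in L^2(H_i):0\le\theta_i\le1\}$. In the weak topology this set is convex, compact and metrizable. Given $(p,\theta)$, define $y_i$ by \eqref{Y}, allowing negative values, and use $S_j^+$ in place of $S_j$ in $R_i$. For each fixed $t$, the numbers $y_i(t)$, $\tilde y_i(t)$ and $\Gamma_i(t)$ are continuous in $(p,\theta)$. So is $y_i(\infty)$ wherever $T<\infty$.

On $\Pi\times\Theta_1\times\Theta_2\times[-1,1]^2$, map $(p,\theta,\zeta)$ to the set of $(p',\theta',\zeta')$ such that
\begin{itemize}
\item $p'$ maximizes $\zeta\cdot p'$ over $\Pi$;
\item $\theta_i'$ satisfies (P3) for the function $\Gamma_i$ computed from $(p,\theta)$;
\item $\zeta_i'=-1$ if $y_i$ takes a negative value, $\zeta_i'=1$ if $T<\infty$ and $y_i(\infty)>0$, and $\zeta_i'$ is unrestricted otherwise.
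\end{itemize}
The two conditions in the last item are open. They are disjoint because $Y_i$ is nonincreasing. The second item has a closed graph: along a convergent sequence, the new intensities eventually equal $1$ at almost every date where the limit $\Gamma_i$ is positive, and $0$ at almost every date where it is negative. Dominated convergence passes this to the weak limit. All values are nonempty and convex, so there is a fixed point. It satisfies (P3), and we verify (P2).

If $p_i>-1$, then $p_i$ can be lowered within $\Pi$, so $\zeta_i\ge0$ and $y_i\ge0$. If $p_i=-1$, then $T=\varphi_i=0$ and $R_i\ge C>o_j\ge b_i(\cdot,1)$. Hence $\theta_i=0$ and $y_i\equiv o_i\ge0$. In both cases $\varphi_i\le o_i<C$, which implies $p_i<2$. If $T<\infty$, then $p_1+p_2<3$, so $p_i$ can be raised. Hence $\zeta_i\le0$ and $y_i(\infty)=0$.
\end{proof}

\begin{proof}[Proof of part 2]
Since $b_i(t,0)\le0\le R_i(t)$, the response \eqref{q} is well defined, and $q_j(t)<1$ exactly when $\Gamma_i(t)>0$. By (P3), $\rho_j=0$. Any other response gives $\rho_j\le0$, because $g_i\le\beta_iH_i$. Since $\rho_j$ enters $U_j$, $V_j$ and $W_j(\infty)$ with nonnegative weights, no other response helps, whatever $j$'s timing.

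Let $m_i=\varphi_j+\psi_i$. By \eqref{fg}, $W_i=m_i-R_i$ on $[0,\infty)$. Moreover $U_i=W_i$ on $(0,\infty)$ and $U_i(0)=\varphi_j/2$. Together with \eqref{q}, this shows that no plan earns more than $m_i$.

Conceding in $(0,T)$ earns $m_i$. If $\varphi_i>0$, then $m_i=0=U_i(0)$ by (P1). Challenging earns $m_i$ wherever $\Gamma_i\ge0$, and hence $g_i$-almost everywhere. By (P2) no other plan is used.
\end{proof}

\begin{proof}[Proof of part 3]
Fix an equilibrium with normalized payoffs $m_i$. Player $i$'s payoff depends on $q_i$ only through the term $o_i^{-1}\int e^{-r_it}\tilde y_i\,d\rho_i$. The payoffs available to $j$ depend on $q_i$ only through $q_i\tilde y_i$. We may therefore set $q_i=1$ on $\{\tilde y_i=0\}$. No plan earns more than $m_i$, and almost every plan in use earns $m_i$. Also $W_i(t)=\lim_{s\downarrow t}U_i(s)\le m_i$.

\emph{Step 1: the bound on bluffing.}
On $\{\tilde y_i>0\}$, optimality requires $q_i=0$ almost everywhere for the positive part of $g_j-\beta_jH_j$, and $q_i=1$ almost everywhere for its negative part. Hence $\rho_i\ge0$, and so $V_i(t)\le m_i+e^{-r_it}b_i(t,q_j(t))$.

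It follows that $g_i$ gives no mass to $\{\tilde y_j>0,\ q_j=0\}$ or to $\{\tilde y_j=0<\tilde J_j\}$, where $b_i<0$. On $\{\tilde y_j>0\}$, the positive part of $g_i-\beta_iH_i$ is carried by the first of these sets and is at most $g_i$. So it vanishes. Consequently $\rho_j=0$, and
\[
g_i=\beta_i\theta_iH_i\quad\text{on }\{\tilde S_j>0\}
\]
for some $\theta_i$ with values in $[0,1]$. Put $\theta_i=0$ elsewhere.

For the rest of the proof let $R_i:=m_i-W_i\ge0$, with $R_i(0^-)=m_i\ge0$, and compute $\Gamma_i$ from this function. Then
\begin{equation}\label{dR}
dR_i=e^{-r_it}\big[\lambda_jS_j\,dt-f_j(dt)\big],\qquad m_i-U_i(t)=\tfrac12\big[R_i(t^-)+R_i(t)\big].
\end{equation}
If $\Gamma_i(t)>0$, then $\tilde y_j(t)>0$, and $V_i(t)\le m_i$ forces $q_j(t)<1$. Since $\rho_j=0$, we have $\theta_i=1$ almost everywhere on this set. If $\Gamma_i(t)<0$, challenging at $t$ is not optimal. Thus (P3) holds.

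Formula \eqref{q} also holds $H_i$-almost everywhere on $\{\tilde y_j>0\}$. Where $\theta_i>0$ it follows from $V_i=m_i$. Where $\theta_i=0$ it follows from $q_j=1$ and $V_i\le m_i$.

\emph{Step 2: concessions do not restart.}
Let $\bar t=\inf\{t:S_1(t)S_2(t)=0\}\in(0,\infty]$. Suppose $R_i(t)>0$ for some $i$ and some $t<\bar t$. We claim that $R_1$ and $R_2$ are strictly increasing on $(t,\bar t)$ and that nobody concedes in $(t,\bar t\,]$.

By right-continuity and \eqref{dR}, $i$ does not concede on some interval $(t,t+\varepsilon)$. So $R_j$ is strictly increasing, and hence positive, there. Let $t'\le\bar t$ be maximal such that $R_1,R_2>0$ on $(t,t')$. Nobody concedes in this interval, so both functions increase strictly and have positive left limits at $t'$. If $t'$ is finite, \eqref{dR} rules out a concession at $t'$, and both functions remain positive at $t'$. Right-continuity then gives $t'=\bar t$.

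\emph{Step 3: the concession phase.}
Set
\[
T=\bar t\wedge\inf\{t\ge0:R_1(t)+R_2(t)>0\},\qquad \varphi_i=f_i\{0\},\qquad \psi_i=R_i(0).
\]
By \eqref{dR}, $f_j(dt)=\lambda_jS_j\,dt$ on $(0,T)$. If $0<T<\infty$, an atom of $f_j$ at $T$ would make $R_i(T)$ negative, so there is none. If $\varphi_i>0$, then \eqref{dR} gives $0=m_i=\varphi_j+\psi_i$. Thus (P1) holds. If $T=\infty$, we already have a gradual path.

\emph{Step 4: the case $T=\bar t<\infty$.}
Choose $j$ with $\tilde S_j(\bar t)=0$ if possible, and otherwise with $S_j(\bar t)=0$. Then $g_j$ is carried by $\{\tilde S_i>0\}$.

Plans of $i$ to act after $\bar t$, or never, are preempted with certainty. The same is true of a challenge at $\bar t$ if $\tilde S_j(\bar t)=0$. Replace these plans by concession at rate $\lambda_iS_i$ from $\bar t$ until $y_i$ reaches zero, and redefine $T\in[\bar t,\infty]$ as that date. Play is unchanged.

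After $\bar t$, we have $\Gamma_i=0$ and $H_j$ has no mass. If a challenge at $\bar t$ was removed, then also $H_j\{\bar t\}=0$. So (P3) still holds, and we have a gradual path.

\emph{Step 5: the case $T<\bar t$.}
By Step 2, nobody concedes in $(T,\bar t\,]$, and both $R_i$ are positive and increasing on $(T,\bar t)$. If $\bar t=\infty$, never acting is not optimal.

If $\bar t<\infty$ and $S_j(\bar t)=0$, any plan of $i$ that waits past $\bar t$ earns $W_i(\bar t)<m_i$. Hence $y_i(\bar t)=0$. Likewise, neither player challenges at $\bar t$ if the opponent's $\tilde S(\bar t)$ is zero. In both cases \eqref{fg} and (P2) hold. By \eqref{dR}, $R_i$ agrees with its definition in Section \ref{char}, so we have a path.

Let $t_i=\inf\{t\ge T:y_i(t)=0\}$. Suppose $t_1=t_2=T$. Then $T>0$, since otherwise both $\varphi_i$ would be positive, and the path is gradual.

Otherwise label the players so that $t_i\ge t_j$ and $t_i>T$. Fix $s\in(T,t_i)$ and let $\varepsilon=R_i(s)>0$. The measure $g_i$ charges $(s',t_i]$ for every $s'\in(s,t_i)$. By (P3), $e^{-r_it}\tilde y_j(t)\ge\varepsilon$ for $g_i$-almost every $t>s$. Hence $t_i<\infty$ and $y_j(t_i^-)\ge\varepsilon$. As $y_j(t_i)=0$, the measure $g_j$ has an atom at $t_i$, and $t_j=t_i$. Exchanging the players shows that $g_i$ has an atom there too. The path is a showdown.

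Finally, in a showdown (P3) gives $b_j(t^*,1)>0$. Therefore
\[
\tfrac12\beta_iH_i\{t^*\}\ge\tfrac12g_i\{t^*\}=\tilde y_i(t^*)>\kappa_i\tilde J_i(t^*)
\]
for both $i$, and $t^*$ is a common deadline.
\end{proof}

\subsection{Proofs of Lemma \ref{mono}, Theorem \ref{t2} and Proposition \ref{p1}}

\begin{proof}[Proof of Lemma \ref{mono}]
On $(0,T]$, \eqref{Y} gives $d\delta_i=-\beta_ie^{\lambda_it}(\theta_i-\theta_i')\,dH_i$. The product rule for functions of bounded variation reads $d(\delta_1\delta_2)=\tilde\delta_2\,d\delta_1+\tilde\delta_1\,d\delta_2$. Integrating and using $\delta_i(T)=-Y_i'(T)$ gives \eqref{prod}.

On $(0,T]$ we have $R_i=R_i'=0$ and $\tilde\delta_j=e^{\lambda_jt}(\tilde y_j-\tilde y_j')$. So $\tilde\delta_j$ has the sign of $\Gamma_i-\Gamma_i'$, and (P3) gives $(\theta_i-\theta_i')\tilde\delta_j\ge0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
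Let $\mathcal Y$ be the set of points $(y_1(0),y_2(0))$ over all priors and all gradual paths with finite $T$. By Lemma \ref{mono}, any two of its points are ordered coordinatewise. Let $N_i$ be the set of $z_i$ for which two distinct points of $\mathcal Y$ have $i$th coordinate $o_i$. Choose such a pair for each $z_i\in N_i$. The open intervals between their $j$th coordinates are disjoint for different $z_i$, so $N_i$ is countable.

Suppose $z_iM_i>1$. By \eqref{bounds}, $M_i(T)\le1/z_i<M_i$, so $T<\infty$. By Theorem \ref{t1}, each equilibrium then gives a point of $\mathcal Y$ that is at most $(o_1,o_2)$, with equality in some coordinate. Suppose two such points differ. The smaller equals $o_k$ in some coordinate $k$, and then so does the larger. Hence $z_k\in N_k$. Outside these sets $\varphi$ is unique, and so are the payoffs \eqref{u}, since $\psi=0$.

For part 2, take $T=\infty$, $\psi=0$, and any $\varphi\ge0$ with $\varphi_1\varphi_2=0$ and $\varphi_i\le1/z_i-M_i/\nu_i^*$. By \eqref{Y}, $y_i\ge0$ for every $\theta$. The fixed point argument for Theorem \ref{t1}, applied to $\theta$ alone, gives (P3). Different choices of $\varphi$ give different payoffs.
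\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
There is no common deadline, so it suffices to compare two gradual paths with the same prior and $T\le T'<\infty$. By (P1),
\[
\delta_1(0)\delta_2(0)=-\varphi_1'\varphi_2-\varphi_1\varphi_2'\le0.
\]
Hence all terms in \eqref{prod} vanish. If $T<T'$, positivity of the $J_i$ would make both $Y_i'(T)$ positive. So $T=T'$ and $\delta(T)=0$. The vanishing integrals and (P3) show that $\theta_i=\theta_i'$ holds $H_i$-almost everywhere on $(0,T]$ outside
\[
E_j=\{t\le T:y_j(t)=y_j'(t)=\kappa_jJ_j(t)\}.
\]
In case 1, $y_2$ is strictly decreasing and $J_2\equiv1$, so $E_2$ has at most one point. Since $g_2=0$, the paths coincide.

In the other cases the odds $\omega_i=y_i/J_i$ satisfy, almost everywhere on $(0,T)$,
\begin{equation}\label{odds}
\dot\omega_i=(h_i-\lambda_i)\omega_i-\lambda_i-\beta_ih_i\theta_i.
\end{equation}
In case 2, label the players so that $h_1\le\lambda_1$. Then $\dot\omega_1<0$. If $h_2\le\lambda_2$, also $\dot\omega_2<0$. If $h_2>\lambda_2$, then $\theta_2$ is nonincreasing up to a null set by (P3), and
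\[
\omega_2(t)=\int_t^Te^{-(h_2-\lambda_2)(s-t)}[\lambda_2+\beta_2h_2\theta_2(s)]\,ds<\frac{\lambda_2+\beta_2h_2\theta_2(t)}{h_2-\lambda_2}.
\]
Again $\dot\omega_2<0$. So each $E_j$ has at most one point, and the paths coincide.

In case 3, let $O=\{t\in(0,T):\delta_i(t)\ne0\}$. On $O$ at least one of $y_i,y_i'$ differs from $\kappa_iJ_i$. Hence $\theta_j=\theta_j'\in\{0,1\}$ holds $H_j$-almost everywhere on $O$. Almost everywhere on $E_j$ we have $\dot\omega_j=0$, so \eqref{odds} gives $h_j(\kappa_j-\beta_j\theta_j)=\lambda_j(1+\kappa_j)$ and in particular $h_j>0$. The hypothesis therefore makes $E_j\cap O$ Lebesgue null. Thus $\delta_i$ is locally constant on $O$. It is continuous and vanishes at $T$, so $O$ is empty. This holds for both $i$, and the paths coincide.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Write $a=a_1$ for player 1's demand and $x=1-a_2$ for player 2's offer, so $D=a-x$. Her replies are acceptance and the offers $x\in(0,a)$ that are multiples of $1/K$. For $0\le x\le a\le1$ put
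\[
I_1(a,x)=r_2(1-a)-\gamma_1(a-x),\qquad I_2(a,x)=r_1x-\gamma_2(a-x),
\]
with $I_i\equiv-\infty$ if $\gamma_i=\infty$. At a demand pair, $I_i=D(\lambda_i-\gamma_i)$. Say that $i$ \emph{wins} at $(a,x)$ if $I_i>\max\{0,I_j\}$. Call a demand pair \emph{free} if $M_1,M_2<\infty$. Since $I_i<0$ implies $M_i<\infty$, a pair with $I_1,I_2<0$ is free.

\begin{lemma}\label{win}
Suppose $i$ wins at a demand pair. Along any sequence of paths with $o_j\to\infty$ and $o_i/o_j$ bounded, $\varphi_j/(1+o_j)\to1$.
\end{lemma}

\begin{proof}
For each player $k$, $t^{-1}\log M_k(t)\to(\lambda_k-\gamma_k)^+$. Hence $M_i=\infty$ and $M_j(t)/M_i(t)\to0$. By \eqref{bounds}, $M_i(T)\le1+o_i$, so $T<\infty$. For each $\eta>0$ there is thus a constant $C_\eta$ with
\[
1+y_j(0)\le M_j(T)/\nu_j^*\le C_\eta+\eta(1+o_i).
\]
Divide by $1+o_j$ and let $\eta\to0$ after taking the limit.
\end{proof}

\begin{lemma}\label{geo}
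Fix $\varepsilon>0$. For all large $K$, the following hold for demands and offers on the grid.
\begin{enumerate}
\item[(a)] If $\underline u>\varepsilon$, there is $a>\underline u-\varepsilon$ such that player 1 wins at every $(a,x)$ with $x\le\underline u-\varepsilon$.
\item[(b)] For every $a\ge\overline u+\varepsilon$, player 2 wins at some $(a,x)$ with $x<\overline u+\varepsilon$.
\item[(c)] Suppose $\gamma_1,\gamma_2>0$. For every $a\ge\underline u+\varepsilon$, either player 2 wins at some $(a,x)$ with $x<\underline u+\varepsilon$, or $(a,1/K)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the rates are finite. Substitution gives four facts.
\begin{itemize}
\item $I_1$ is nondecreasing in $x$, and $I_1(a,0)$ has the sign of $a^\circ-a$.
\item $I_2$ has the sign of $x-\hat xa$, and $I_1(a,\hat xa)$ has the sign of $\hat a-a$.
\item At $x=a$, $I_2-I_1$ has the sign of $a-a^*$.
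\item If $\gamma_1<r_1+\gamma_2$, or equivalently $a^*<\hat a$, then $I_2-I_1$ has the sign of $x-\ell(a)$. Here $\ell$ is affine, with $\ell(a^*)=a^*$, $\ell(a^\circ)=x^\circ$ and $\ell(\hat a)=\hat x\hat a$.
\end{itemize}

(a) If $a<\min\{a^*,a^\circ\}$, player 1 wins at $x=0$ and at $x=a$, and so at all $x$ between. This settles the case $\underline u=\min\{a^*,a^\circ\}$. Otherwise $\gamma_1<r_1$ and $\underline u=x^\circ<a^\circ$. Every $a$ slightly below $a^\circ$ then has $I_1>0$ and $\ell(a)>\underline u-\varepsilon$. In both cases an open interval of demands works.

(b) If $a>\hat a$, player 2 wins at $x$ slightly above $\hat xa\le\overline u$. Otherwise $\overline u<a\le\hat a$, which forces $a^*\le\overline u<\hat a$. Then $\ell(a)\le\max\{a^*,\hat x\hat a\}\le\overline u$, and she wins at every $x\in(\overline u,\overline u+\varepsilon)$.

(c) If $a>a^\circ$, both $I_1(a,0)$ and $I_2(a,0)$ are negative. Otherwise $\underline u<a\le a^\circ$, which forces $\gamma_1<r_1$ and $a>a^*$. Then $\ell(a)\le\underline u$, and $I_2>I_1\ge0$ at every $x\in(\underline u,\underline u+\varepsilon)$.

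Now suppose a rate is infinite. If $\gamma_1=\infty$, (a) is vacuous. If only $\gamma_2=\infty$, any $a\in(a^\circ-\varepsilon,a^\circ)$ works in (a). Part (b) is vacuous if $\gamma_2=\infty$, and otherwise $x$ slightly above $\hat xa$ works. In (c) we always have $a>a^\circ$.

In (b) and (c), the strict inequalities obtained persist near each point $(a,x)$ used. Finitely many of these neighborhoods cover the compact range of $a$. So the offers can be taken on the grid for all large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\sigma_1(a)$ and $\sigma_2(\cdot\,|\,a)$ be the announcement strategies of the unjustified types, and let $o_i^n=(1-z_i^n)/z_i^n$. The odds after $(a,x)$ are
\[
o_1(a)=\frac{o_1^n\sigma_1(a)}{\pi_1(a)},\qquad o_2(a,x)=\frac{o_2^n\sigma_2(x|a)}{\pi_2(1-x)}.
\]

\emph{Step 1: when $\Delta$ is a point.}
If $\gamma_2=0$, then $\underline u=\overline u=\min\{a^*,a^\circ\}$. If $\gamma_1=0$, then $\underline u=\overline u=\max\{a^*,\hat x\}$. Now let both rates be positive. If one is infinite, $a^\circ<\hat x$. If both are finite and $\gamma_1>r_1$, then $\underline u=a^\circ<\min\{a^*,\hat a\}\le\overline u$.

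In the remaining case $\gamma_1\le r_1$, we have $\underline u=\max\{a^*,x^\circ\}$ and $\overline u=\max\{a^*,\hat x\}$. The differences $\hat x-a^*$, $x^\circ-a^*$ and $\hat x-x^\circ$ have the signs of
\[
\gamma_2-r_2,\qquad (r_1-\gamma_1)(\gamma_2-r_2-\gamma_1),\qquad r_1-\gamma_1+\gamma_2-r_2,
\]
respectively. So $\underline u=\overline u=a^*$ if $\gamma_2\le r_2$, and $\underline u<\overline u$ otherwise. This proves the last assertions of the theorem.

\emph{Step 2: existence.}
Take one copy of the correspondence in the proof of Theorem \ref{t1} for each demand pair, with $C$ above all possible odds. Add $\sigma_1$ and $\sigma_2$ as variables. Evaluate each pair by \eqref{u}, with the posterior $1/(1+o_j)$ in place of $z_j$, and evaluate acceptance by $(a,1-a)$. Require $\sigma_2(\cdot\,|\,a)$ to maximize player 2's value after each $a$. Require $\sigma_1$ to maximize player 1's expected value over the replies of both types of player 2.

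These values are continuous, so a fixed point exists. It gives a path at every pair. By part 2 of Theorem \ref{t1}, \eqref{u} bounds the payoff from every continuation plan and is attained by any player whose odds are positive. The fixed point is therefore an equilibrium.

\emph{Step 3: all limit payoffs are near $\Delta$.}
Fix $\varepsilon$, and fix $K$ as in Lemma \ref{geo}. Take any sequence of equilibria and pass to a subsequence on which announcement probabilities and payoffs converge. Call a demand or reply \emph{persistent} if its probability has a positive limit. If $j$'s announcement in a pair is persistent, then $o_j\to\infty$ and $o_i/o_j$ is bounded.

Suppose in addition that $i$ wins at this pair. Then $j$ concedes at date zero with probability tending to one. When $o_i>0$, this follows from Theorem \ref{t1} and Lemma \ref{win}. When $o_i=0$, it holds because immediate concession is the only best reply to a surely justified opponent. By planning to concede just after date zero, $i$ thus secures $a_i$ in the limit.

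Let player 1 announce the demand in Lemma \ref{geo}(a). Each persistent reply is acceptance, an offer above $\underline u-\varepsilon$, or an offer at which he wins. So his limit payoff is at least $\underline u-\varepsilon$. This bound is trivial if $\underline u\le\varepsilon$.

After any persistent demand, player 2 can accept or use Lemma \ref{geo}(b). So her limit payoff is at least $1-\overline u-\varepsilon$. The limit payoffs sum to at most one, since both players are unjustified with probability tending to one.

If $\Delta$ is a point, the proof is complete. Assume from now on that it is not, so that $\gamma_1,\gamma_2>0$.

\emph{Step 4: selecting among paths at a free pair.}
At a free pair, $Y_i(\infty)$ is continuous in $(p,\theta,o_i)$ even where $T=\infty$, by \eqref{Y} and dominated convergence. Choose weights $\alpha_1,\alpha_2\in(0,1]$ with $\max\{\alpha_1,\alpha_2\}=1$. Replace the rule for $\zeta_i'$ by
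\[
\zeta_i'=\tanh\frac{Y_i(\infty)}{\alpha_i(1+o_i)}.
\]
This number is negative if $y_i$ takes a negative value, and positive if $T<\infty$ and $y_i(\infty)>0$. Only these signs were used before, so a fixed point is still a path.

At a fixed point, $\zeta_1=\zeta_2$. If $T<\infty$, both are zero. If $T=\infty$, then $p$ maximizes $\zeta\cdot p$ in the relative interior of the edge $p_1+p_2=3$. Hence $Y_i(\infty)=\xi\alpha_i(1+o_i)$ for a common $\xi\ge0$. Considering the player with weight one shows that $\xi\le1$. By \eqref{bounds}, the probability that $i$ does not concede at date zero is
\begin{equation}\label{sel}
\frac{1+y_i(0)}{1+o_i}=\xi\alpha_i+O\Big(\frac1{1+o_i}\Big).
\end{equation}
If $o_1\to\infty$, player 2's value is therefore at least $1-a+(1-\alpha_1)D$ in the limit. If both odds tend to infinity, then $\xi\to1$, because one player does not concede at date zero. In that case $T=\infty$ and $\psi=0$ eventually, and the values converge to
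\begin{equation}\label{lim}
\big(x+(1-\alpha_2)D,\ \ 1-a+(1-\alpha_1)D\big).
\end{equation}

\emph{Step 5: every point of $\Delta$ is approached.}
Fix $v$ in the interior of $\Delta$ and $\eta\in(0,1)$ with $v_1>\underline u+3\eta$. Let $K>2/\eta$ be large. We choose a target pair $(a^\dagger,x^\dagger)$ below. At each free pair $(a,1/K)$ with $a\ne a^\dagger$, use the weights $(1/K,1)$. At other free pairs use $(1,1)$ unless stated otherwise.

For each $n$, take a fixed point as in Steps 2 and 4, with announcement strategies restricted by
\[
\sigma_1(a^\dagger)\ge\tfrac12,\qquad \sigma_2(x^\dagger|a^\dagger)\ge1-\eta.
\]
Pass to a subsequence on which announcement probabilities and values converge. We show that the fixed points are eventually equilibria of the unrestricted game.

\emph{Case A: $1-v_2<\hat x$.} Let $a^\dagger=1-1/K$, and let $x^\dagger$ be a grid point nearest to $v_1$. Fix $x'\in(1-v_2,\hat x)$. Both $I_i(1,x)$ are negative on $[0,x']$. So for large $K$ every pair $(a^\dagger,x)$ with $x\le x'$ is free, including the target. At the target use weights $(\alpha_1,1)$, where $\alpha_1\in(0,1)$ makes player 2's value in \eqref{lim} equal to $v_2$.

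Acceptance gives her $1/K$. By \eqref{lim}, so does any other persistent offer $x\le x'$ in the limit. A persistent offer $x>x'$ gives her at most her demand $1-x<1-x'$. These amounts are below $v_2$.

\emph{Case B: $1-v_2\ge\hat x$.} Since $\underline u<1-v_2<\overline u$, the rates are finite, $\overline u=\min\{a^*,\hat a\}$, and $\underline u=a^\circ$. Let $a^\dagger$ be a grid point nearest to $1-v_2$, and let $x^\dagger=1/K$. For large $K$ we have $a^\circ<a^\dagger<\min\{a^*,\hat a\}$, and the target is free. Choose $\alpha_2\in(0,1)$ so that the weights $(1,\alpha_2)$ make player 1's value in \eqref{lim} equal to $v_1$ at the target. Use these weights at every free pair $(a^\dagger,x)$.

Player 1 wins at $x=\hat xa^\dagger$ and at $x=a^\dagger$, and so at all offers between. Smaller offers have $I_2<0$, so $M_2<\infty$. After any persistent offer, $\varphi_2>0$ for large $n$. This follows from Lemma \ref{win} if player 1 wins, from \eqref{sel} if the pair is free, and from \eqref{bounds} if $M_2<\infty=M_1$. By (P1), player 2's value is then exactly $1-a^\dagger$, as it is from acceptance.

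In both cases, for large $n$ no persistent reply to $a^\dagger$ is better than $x^\dagger$. Suppose $x^\dagger$ failed to be a best reply for infinitely many $n$. The remaining probability $\eta$ would then be placed on strictly better replies, and one of them would be persistent, a contradiction. So $\sigma_2(\cdot\,|\,a^\dagger)$ is eventually an unrestricted best reply. The limit values after $a^\dagger$ are within $\eta+1/K<2\eta$ of $v$ in each coordinate.

Suppose another demand $a$ is persistent. Apply Lemma \ref{geo}(c) with $\varepsilon=\eta$. Player 2 obtains at least $1-\underline u-\eta$ in the limit after $a$. She does so by accepting, by making an offer at which she wins, or by offering $1/K$ at a free pair, which gives at least $1-2/K$ by Step 4. Player 1's limit value from $a$ is then at most $\underline u+\eta<v_1-2\eta$. He would gain by moving its probability to $a^\dagger$, a contradiction.

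Hence $\sigma_1(a^\dagger)\to1$, and his restriction is eventually slack. The fixed points are eventually equilibria with payoffs within $3\eta$ of $v$ in each coordinate. Every subsequence has a further subsequence with this property, so it holds for all large $n$. Applying this to a finite net of interior points of $\Delta$, and using Step 3, gives convergence in Hausdorff distance.
\end{proof}

\end{document}
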